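\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.0in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Kc}{K^{\mathrm{cont}}}

\title{Affinoid Polydisc Bundles and Vector Bundles \\ on Quasi-Compact Analytic Adic Spaces}
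\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a form of Jouanolou's trick in non-archimedean analytic geometry that requires no algebraicity, projectivity, or separatedness. Let $X$ be a quasi-compact quasi-separated analytic adic space over which polydiscs exist, for instance a rigid or a perfectoid space. Then, for some $m$, the affine space $\A^m_X$ contains an \emph{affinoid} open subspace which is a locally trivial bundle of closed polydiscs over $X$. Combined with the descent theorems of Kedlaya--Liu and Andreychev, this describes global invariants of $X$ in terms of a single Huber ring $A$. In characteristic zero, vector bundles on $X$ are the same as finite projective $A$-modules with a convergent connection, and every proper rigid space has a Dolbeault complex. Over a Tate ring, the continuous $K$-theory of $X$ with finite coefficients prime to the residue characteristics is the algebraic $K$-theory of $A$ in degrees at least two. Finally, every smooth quasi-compact quasi-separated rigid space is homotopy equivalent to an affinoid domain in a smooth affine variety.
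\end{abstract}

\tableofcontents

\section{Introduction}

The theorems of Kedlaya--Liu \cite{KL,Ked} and Andreychev \cite{And21} identify vector bundles, perfect complexes, and pseudocoherent complexes on an affinoid analytic adic space with the corresponding objects over its ring of functions. Beyond the affinoid case there is no such description. A proper rigid space need not have any non-constant meromorphic function, and its formal models need not carry an ample line bundle even on the special fiber. Likewise, the $K$-theory of adic spaces is constructed in \cite{And23} from nuclear modules, because the $K$-theory of perfect complexes does not satisfy descent. Our aim is to show that every quasi-compact quasi-separated space can nevertheless be replaced by an affinoid one, at the price of passing to a bundle of polydiscs. We need two definitions.

\begin{definition}
A \textit{chart} of an analytic adic space is an open affinoid $\Spa(R,R^+)$ such that $R$ is Tate and $R\langle T_1,\dots,T_m\rangle$ is sheafy for every $m$. The space is \textit{strongly sheafy} if it is covered by charts.
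\end{definition}

This condition ensures that the closed unit polydisc $\B^m_X$ and the affine space $\A^m_X$ are adic spaces. It holds for rigid spaces, for all locally strongly noetherian analytic spaces, and for perfectoid and sousperfectoid spaces \cite[\S6.3]{SW}.

\begin{definition}
A \textit{polydisc bundle} over $X$ is an open subspace $P\subset\A^m_X$ with the following property: $X$ is covered by open subsets $V$ for which some element of $\mathrm{GL}_m(\cO(V))\ltimes\cO(V)^m$ carries $P\cap\A^m_V$ onto $\B^m_V$.
\end{definition}

Our main result is the following (see Theorem~\ref{main} below).

\begin{theorem}\label{intro main}
Every quasi-compact quasi-separated strongly sheafy analytic adic space $X$ admits a polydisc bundle $\pi:P\to X$ whose total space is affinoid, $P=\Spa(A,A^+)$.
\end{theorem}

For quasi-projective schemes, the analogous statement with affine spaces as fibers is due to Jouanolou \cite{Jou}. Thomason extended it to schemes with an ample family of line bundles \cite[Proposition 4.4]{Wei}. If a rigid space has a formal model with quasi-projective special fiber, one can lift Jouanolou's torsor from that fiber and obtain an affinoid fibered in polydiscs. To our knowledge, no such result was available for arbitrary rigid spaces, even smooth and proper ones. In complex geometry, the closest statement comes from Grauert's work \cite{Gra}: a thin tube in $X\times\mathbb{C}^m$ around a totally real graph over a compact manifold $X$ is Stein. That construction uses $C^\infty$-functions, and the tube is in general not holomorphically locally trivial over $X$.

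We fix $P=\Spa(A,A^+)$ as constructed in the proof, and write $y_1,\dots,y_m$ for the coordinates of $\A^m_X$. The ring $A$ carries the commuting derivations $\partial_i=\partial/\partial y_i$. They play the role that $\bar\partial$ plays in the theorems of Koszul--Malgrange \cite{KM} and Dolbeault (see Theorems~\ref{swan} and \ref{dolbeault}).

\begin{theorem}\label{intro swan}
Assume that $\cO(X)$ is a $\mathbb{Q}$-algebra.
\begin{enumerate}[(i)]
\item Vector bundles on $X$ are equivalent to finite projective $A$-modules with a convergent connection along $\partial_1,\dots,\partial_m$.
\item If $X$ is a proper rigid space and $\cF$ is a coherent sheaf on $X$, then $R\Gamma(X,\cF)$ is the Koszul complex of $\partial_1,\dots,\partial_m$ acting on the overconvergent sections of $\pi^*\cF$ over $P$.
\end{enumerate}
\end{theorem}

The second application concerns continuous $K$-theory. Away from the residue characteristics, it turns out to be the $K$-theory of an ordinary category of vector bundles (see Theorem~\ref{ktheory}).

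\begin{theorem}\label{intro k}
Assume that $\cO(X)$ contains a topologically nilpotent unit, and let $\ell$ be an integer invertible in $\cO^+(X)$. Then
\[\Kc_i(X;\mathbb{Z}/\ell)\cong K_i(A;\mathbb{Z}/\ell)\qquad\text{for all } i\geq 2.\]
\end{theorem}

More generally, no $\B^1$-invariant sheaf distinguishes $X$ from $P$. If $X$ is a smooth rigid space, then $P$ is a smooth affinoid and hence algebraizable. Thus, up to $\B^1$-homotopy in the sense of \cite{Ayo}, all smooth quasi-compact quasi-separated rigid spaces are affinoid domains in algebraic varieties. In particular, de Jong's theorem can be applied to them globally (Theorem~\ref{algebraic}), whereas the uniformization theorems of \cite{Har,Tem17} are local.

We should point out two limitations. We obtain no bound for $m$ in terms of the dimension of $X$. Moreover, in residue characteristic $p$ the disc has wild covers, so $\pi$ preserves neither the \'etale fundamental group nor $p$-torsion cohomology. In particular, our results do not settle the finite generation question recorded in \cite{AHLS}.

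Here is the idea of the proof. Thomason starts from sections $s_a$ of line bundles whose non-vanishing loci form an affine cover, and considers the equation $\sum s_ay_a=1$. On $X$ there may be no such sections. However, the trivial line bundle has many $\cO^+$-lattices, and these acquire many sections after reduction modulo a pseudo-uniformizer. We show that finitely many such \textit{approximate sections} behave like an ample family. This is a version of the folklore fact, related to Chow's lemma, that blowing up the complements of an affine cover produces an ample family. The equation $\sum s_ay_a=1$ is now meaningless, but the inequality $|\sum s_ay_a-1|\leq|\varpi|$ is well-defined, and it cuts out $P$. We then prove that $P$ is affinoid by constructing an affine formal model.

Section~\ref{reminders} collects what we need about rational localizations. In Section~\ref{gauges} we construct the approximate sections, and in Section~\ref{bundles} we prove Theorem~\ref{intro main}. The applications occupy Section~\ref{applications}. The following conventions are used throughout.
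\begin{itemize}
\item Huber pairs are complete, and ``qcqs'' means quasi-compact and quasi-separated.
\item A \textit{rigid space} is an adic space locally of finite type over a field complete with respect to a non-trivial valuation of rank one.
\item A \textit{pseudo-uniformizer} is a topologically nilpotent unit.
\item Inequalities between absolute values are required at all points, including those of higher rank.
\item For a cover $\{X_a\}$ and a non-empty set $I$ of indices, we put $X_I=\bigcap_{a\in I}X_a$.
\item The symbol $K$ denotes non-connective $K$-theory.
\end{itemize}

\section{Reminders on rational localizations}\label{reminders}

Let $V=\Spa(R,R^+)$ with $R$ Tate. If $f_1,\dots,f_r\in R$ generate the unit ideal, then the rational subsets
\[V_j=\{x\in V: |f_i(x)|\leq|f_j(x)|\text{ for all } i\}\]
form a \textit{standard cover} of $V$. Every open cover of $V$ is refined by a standard one \cite[Lemma 2.6]{Hub}. Multiplying by a power of a pseudo-uniformizer, we may take the $f_i$ in $R^+$.

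A rational subset of a chart is a chart, because its preimage in $\B^m_V$ is rational. Polydiscs over charts are charts as well.

The ring $R^+$ contains a ring of definition, and adjoining finitely many power-bounded elements to a ring of definition gives another one. For $g\in R^+$, we write $V_g=\{|g|=1\}$. This is a rational subset with ring of functions $R\langle1/g\rangle$.

\begin{lemma}\label{localization}
Let $N$ be either $R^+$ or a ring of definition contained in $R^+$. Let $g\in N$, and let $N\langle1/g\rangle$ be the closure of $N[1/g]$ in $R\langle 1/g\rangle$. Then, for every unit $u\in R$,
\[(R/uN)[1/g]\cong R\langle1/g\rangle/uN\langle1/g\rangle.\]
If $u\in N$, we also have $(N/uN)[1/g]\cong N\langle 1/g\rangle/uN\langle1/g\rangle$. Finally, $R^+\langle1/g\rangle=\cO^+(V_g)$.
\end{lemma}

\begin{proof}
Choose a ring of definition $R_0\subset N$ containing $g$. Then $R\langle 1/g\rangle$ is the completion of $R[1/g]$, topologized by the ring of definition $R_0[1/g]$. The subgroups $N[1/g]$ and $uN[1/g]$ are open, and completion does not change quotients by open subgroups. This gives both isomorphisms. The last assertion holds because $R^+[1/g]$ is integrally closed in $R[1/g]$.
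\end{proof}

We will use the following special case several times: if $f\in R$ satisfies $|f|\leq|u|$ on $V_g$, then $|g^kf|\leq|u|$ on all of $V$ for $k\gg0$.

\section{Gauges and approximate sections}\label{gauges}

In this section, $X$ is a qcqs strongly sheafy analytic adic space. We first study lattices in the trivial line bundle, then prove an extension lemma for their sections modulo a smaller lattice, and finally construct our substitute for an ample family. The definitions make sense on any analytic adic space.

\subsection{Gauges}

\begin{definition}
A \textit{gauge} on $X$ is a global section $\lambda$ of the sheaf $\cO^\times/(\cO^+)^\times$. It is \textit{principal} on an open subset $V$ if it is represented there by a unit $u\in\cO(V)$, in which case we write $\lambda=|u|$. We denote by $\cO(\lambda)$ the sheaf of functions $f$ with $|f|\leq\lambda$.
\end{definition}

On a rigid space, gauges are the model functions attached to vertical Cartier divisors on formal models. A gauge is determined by its values at the points of $X$, and $\cO(\lambda)$ is an invertible $\cO^+$-module. If $f_1,\dots,f_r$ are functions without a common zero, then $\max_j|f_j|$ is a gauge. Indeed, the locus where $|f_j|$ is maximal is open, and $f_j$ is a unit there. It follows that gauges are stable under finite maxima and minima.

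\begin{lemma}\label{flasque}
Let $U\subset X$ be a quasi-compact open subset.
\begin{enumerate}[(i)]
\item Every gauge on $U$ extends to $X$.
\item There is a gauge $\mu\leq1$ on $X$ such that $U=\{\mu=1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $X=\Spa(R,R^+)$ is a chart, with pseudo-uniformizer $\varpi$. Consider a rational subset $W=\{|f_1|,\dots,|f_r|\leq|g|\}$, where $f_1,\dots,f_r,g$ generate the unit ideal. For $n\gg0$ we have $|\varpi^n|<\max(|f_1|,\dots,|f_r|,|g|)$ on $X$. The gauge
\[\mu_W=\frac{\max(|g|,|\varpi^n|)}{\max(|f_1|,\dots,|f_r|,|g|)}\]
then equals $1$ on $W$ and is smaller than $1$ elsewhere. Taking finite maxima proves (ii) in this case.

Let $\lambda$ be a gauge on $U$. Cover $U$ by finitely many rational subsets $W$ on which $\lambda=|h|$ is principal. The ring $R[1/g]$ is dense in $\cO(W)$, and a small perturbation of a unit does not change its absolute value. We may therefore take $h=a/g^k$ with $a\in R$. For $n\gg0$, the gauge
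\[\lambda_W=\max(|a|,|\varpi^n|)/\max(|g^k|,|\varpi^n|)\]
is defined on $X$ and agrees with $\lambda$ on $W$. Now cover $U$ by finitely many charts on which $\lambda_W/\lambda$ and $\mu_W$ are principal. Lemma~\ref{localization} shows that $\lambda_W\mu_W^e\leq\lambda$ on $U$ for $e\gg0$, and equality holds on $W$. Hence $\max_W\lambda_W\mu_W^e$ extends $\lambda$.

In general, cover $X$ by charts $U_1,\dots,U_n$. As $X$ is quasi-separated, the case just treated allows us to extend a gauge from $U$ to $U\cup U_1$, then to $U\cup U_1\cup U_2$, and so on. This proves (i). For (ii), choose a gauge $\nu_i\leq1$ on $U_i$ with $\{\nu_i=1\}=U\cap U_i$. Glue it with the gauge $1$ on $U$, and extend the result to a gauge $\tilde\nu_i$ on $X$. Then $\mu=\prod_i\min(1,\tilde\nu_i)$ has the required property.
\end{proof}

\subsection{Extension of approximate sections}

Fix a gauge $\delta$ which is smaller than $1$ at every point.

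\begin{definition}
An \textit{approximate section of weight $\lambda$ modulo $\delta$} is a global section $s$ of the sheaf $\cO(\lambda)/\cO(\lambda\delta)$. Its \textit{locus} is the open subset $X_s=\{|s|=\lambda\}$, which is defined using local lifts of $s$. Let $\cV$ be a finite cover by charts. We call $s$ \textit{$\cV$-liftable} if, on every $V\in\cV$, the gauges $\lambda$ and $\delta$ are principal and $s$ lifts to an element of $\cO(\lambda)(V)$.
\end{definition}

Approximate sections can be multiplied. Their weights then multiply and their loci intersect. The next lemma is modeled on the usual extension lemma for sections of line bundles on qcqs schemes.

\begin{lemma}\label{extension}
Let $\sigma$ be a $\cV$-liftable approximate section of weight $\nu$. Let $\lambda$ be a gauge on $X$ which is principal on every member of $\cV$, and let $f\in\cO(\lambda)(X_\sigma)$. For all $e\gg0$, there is a $\cV$-liftable approximate section $s$ of weight $\lambda\nu^e$ such that
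\[s|_{X_\sigma}=\sigma^ef\qquad\text{and}\qquad X_s=\{x\in X_\sigma:|f(x)|=\lambda(x)\}.\]
\end{lemma}

\begin{proof}
On $V\in\cV$, trivialize $\cO(\lambda)$ and $\cO(\nu)$ and lift $\sigma$ to an element $g\in\cO^+(V)$. Then $V\cap X_\sigma=V_g$, and $f$ becomes an element of $\cO^+(V_g)$. By Lemma~\ref{localization}, there are an integer $e$ and an element $f_V\in\cO(\lambda\nu^e)(V)$ whose class on $V_g$ is $\sigma^ef$. We may use the same $e$ for all $V$.

For $V,V'\in\cV$, cover $V\cap V'$ by finitely many rational subsets $V''$ of $V$. On $V''_g$ we have $|f_V-f_{V'}|\leq\lambda\nu^e\delta$. By Lemma~\ref{localization} again, the class of $f_V-f_{V'}$ on $V''$ is killed by a power of $\sigma$. After multiplying all $f_V$ by a common power of the lifts of $\sigma$, their classes therefore glue. Multiplying by any further positive power of $\sigma$ forces the locus to lie in $X_\sigma$, where it has the stated form.
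\end{proof}

\subsection{Ample families of approximate sections}

\begin{theorem}\label{ample}
There exist a finite cover $\cW=\{X_1,\dots,X_m\}$ of $X$ by charts and a gauge $\varepsilon$ with the following properties.
\begin{enumerate}[(i)]
\item On $X_a$ we have $\varepsilon=|\varpi_a|$ for a pseudo-uniformizer $\varpi_a$.
\item For every $a$, there is a $\cW$-liftable approximate section $s_a$ modulo $\varepsilon$ whose locus is $X_a$.
\end{enumerate}
In particular, all intersections $X_I$ are charts.
\end{theorem}

The difficulty is that the weights must be principal on the very cover that the sections define. Refining a cover introduces new weights, which may in turn call for a further refinement. We break this circle by extending the new weights by means of Lemma~\ref{extension}, so that locally they are maxima of absolute values of functions.

\begin{proof}
\textit{Step 1: a preliminary cover.} Cover $X$ by charts $U_1,\dots,U_n$. By Lemma~\ref{flasque}, there are gauges $\mu_l\leq1$ with $U_l=\{\mu_l=1\}$, and gauges $\varepsilon_l$ on $X$ which on $U_l$ are the absolute value of a pseudo-uniformizer. Put $\varepsilon=\prod_l\min(1,\varepsilon_l)$. If $\varepsilon$ is principal on a rational subset of some $U_l$, then it is represented there by a pseudo-uniformizer.

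For each $i$, choose finitely many $f_{ij}\in\cO^+(U_i)$ defining a standard cover $\{V_{ij}\}_j$ of $U_i$ on whose members $\varepsilon,\mu_1,\dots,\mu_n$ are principal. Let $\cV=\{V_{ij}\}_{i,j}$. Choose $c\geq1$ such that $\varepsilon^c\leq\max_j|f_{ij}|$ on $U_i$ for every $i$.

\textit{Step 2: the weights.} The function $1$ defines a $\cV$-liftable approximate section of weight $\mu_l^{-1}$ with locus $U_l$. Apply Lemma~\ref{extension} to it with $\delta=\varepsilon^c$ and $\lambda=1$. For some $e$, we obtain $\cV$-liftable approximate sections $t_{lj}$ of weight $\mu_l^{-e}$ which restrict to $f_{lj}$ on $U_l$. The expression
\[\kappa_l=\max\bigl(\max_j|t_{lj}|,\ \varepsilon^c\mu_l^{-e}\bigr)\]
does not depend on the local lifts of the $t_{lj}$, and hence defines a gauge on $X$. It has two properties:
\begin{itemize}
\item on $U_l$, we have $\kappa_l=\max_j|f_{lj}|$;
\item on every $V\in\cV$, we have $\kappa_l=\max_{h\in H_{V,l}}|h|$ for a finite set $H_{V,l}\subset\cO(V)$ containing a unit.
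\end{itemize}

\textit{Step 3: the final cover.} For $V\in\cV$ and $h=(h_l)\in\prod_lH_{V,l}$, put
\[W_{V,h}=\{x\in V:|h_l(x)|=\kappa_l(x)\text{ for all } l\}.\]
This is a rational subset of $V$. These sets form a finite cover $\cW$ of $X$ by charts. The gauges $\varepsilon$, $\mu_l$, and $\kappa_l$ are principal on every member of $\cW$, and (i) holds.

\textit{Step 4: the sections.} We now use Lemma~\ref{extension} for the cover $\cW$ and $\delta=\varepsilon$. Let $V=V_{ij}$. First take for $\sigma$ the section $1$ of weight $\mu_i^{-1}$, and take $\lambda=\kappa_i$ and $f=f_{ij}$. This yields a $\cW$-liftable approximate section $\sigma_V$ with locus $V$. Next take $\sigma=\sigma_V$, $\lambda=\prod_l\kappa_l$, and $f=\prod_lh_l$. This yields a $\cW$-liftable approximate section with locus
\[\Bigl\{x\in V:\prod_l|h_l(x)|=\prod_l\kappa_l(x)\Bigr\}=W_{V,h},\]
which proves (ii).

Finally, by liftability, $X_a\cap X_b$ is of the form $(X_a)_g$ with $g\in\cO^+(X_a)$. Hence $X_I$ is rational in $X_a$ for $a\in I$.
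\end{proof}

\section{Affinoid polydisc bundles over analytic adic spaces}\label{bundles}

This section is devoted to the following precise form of Theorem~\ref{intro main}.

\begin{theorem}\label{main}
Let $X$ be a qcqs strongly sheafy analytic adic space. Choose $\varepsilon$ and $s_1,\dots,s_m$ as in Theorem~\ref{ample}, and let $\lambda_a$ be the weight of $s_a$. Then
\[P=\Bigl\{\,|y_a|\leq\lambda_a^{-1}\text{ for all }a,\quad \Bigl|\sum_as_ay_a-1\Bigr|\leq\varepsilon\,\Bigr\}\subset\A^m_X\]
is a polydisc bundle over $X$ which is trivial over each $X_a$. The space $P$ is affinoid, and so are its fiber powers $P\times_X\dots\times_XP$.
\end{theorem}

The main ingredient is a criterion for affinoidness. For generic fibers of formal schemes it would reduce to the corresponding criterion for schemes. As we assume neither uniformity nor the existence of a formal model, we construct a model along the way.

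\begin{proposition}\label{criterion}
Let $P$ be an adic space with a finite cover by charts $P_1,\dots,P_m$. Let $\varepsilon$ be a gauge on $P$ which is represented on each $P_a$ by a pseudo-uniformizer $\varpi_a$. Let $z_1,\dots,z_m$ be approximate sections of weight $1$ modulo $\varepsilon$ which are liftable on this cover. Assume that $\sum_az_a=1$ and that the locus of $z_a$ is $P_a$. Then $P$ is affinoid.
\end{proposition}

\begin{proof}
Let $z_{ab}\in\cO^+(P_a)$ be a lift of $z_b$. For $a\in I$, the intersection $P_I$ is the rational subset of $P_a$ defined by $|z_{ab}|=1$ for $b\in I$. Write $P_I=\Spa(A_I,A_I^+)$.

\textit{Step 1: compatible rings of definition.} Choose rings of definition $B_a\subset A_a^+$ containing all $z_{ab}$. For $a\in I$, let $B_{a,I}$ be the closure of $B_a[z_{ab}^{-1}:b\in I]$ in $A_I$, which is a ring of definition of $A_I$. Put
\[M_I=\{f\in A_I: f|_{P_{I\cup\{c\}}}\in B_{c,I\cup\{c\}}\text{ for all } c=1,\dots,m\}.\]
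This is an open subring of $B_{a,I}$ for $a\in I$, hence a ring of definition of $A_I$. For $I\subset J$, restriction maps $M_I$ to $M_J$.

By Lemma~\ref{localization}, the ring $A_a^+[z_{ab}^{-1}:b\in I]$ is dense in $A_I^+$. Any given element of $A_I^+$ therefore lies in $B_{a,I}$ once we adjoin finitely many elements of $A_a^+$ to $B_a$. Enlarging the rings $B_a$, we may thus assume that for all $a,b,c$
\[\varpi_a,\quad z_{ab},\quad z_{aa}^{-1},\quad \varpi_a^{-1}\Bigl(1-\sum_bz_{ab}\Bigr)\ \in M_a,\qquad\qquad \frac{\varpi_a}{\varpi_c},\quad\frac{z_{ab}-z_{cb}}{\varpi_a}\ \in M_{\{a,c\}}.\]
We claim that for $a\in I$ and $g=z_{ab}$,
\begin{equation}\label{glue}
M_{I\cup\{b\}}=M_I\langle1/g\rangle.\tag{$\ast$}
\end{equation}
By definition, there is an injection of $M_I$-modules
\[A_I/M_I\hookrightarrow\prod_cA_{I\cup\{c\}}/B_{c,I\cup\{c\}}.\]
The elements $g$ and $z_{cb}$ of $B_{c,I\cup\{c\}}$ are congruent modulo $\varpi_a$, so $B_{c,I\cup\{c\}}\langle1/g\rangle=B_{c,I\cup\{b,c\}}$. Inverting $g$ and applying Lemma~\ref{localization}, we obtain an injection
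\[A_{I\cup\{b\}}/M_I\langle1/g\rangle\hookrightarrow\prod_cA_{I\cup\{b,c\}}/B_{c,I\cup\{b,c\}}.\]
This is exactly \eqref{glue}.

\textit{Step 2: an affine formal scheme.} By \eqref{glue}, the formal schemes $\Spf M_a$ glue along their open subsets $\Spf M_{\{a,b\}}$ to a formal scheme $\fP$. The elements $\varpi_a$ generate an invertible ideal of definition $\cI$. Let $\fP_n$ be the scheme cut out by $\cI^n$.

For each $b$, the elements $z_{ab}$ glue to a function on $\fP_1$ whose non-vanishing locus is $\Spec(M_b/\varpi_b)$. These functions add up to $1$, so $\fP_1$ is affine \cite[Tag 01QF]{Stacks}. Its thickenings $\fP_n$ are then affine as well \cite[Tag 06AD]{Stacks}. Put $M=\Gamma(\fP,\cO)$ and $\mathfrak a=\Gamma(\fP,\cI)$. Since $\cI/\cI^2$ is of finite type, \cite[Chapitre 0, 7.2.7]{EGA} shows that $\mathfrak a$ is finitely generated, that $\mathfrak a^n=\Gamma(\fP,\cI^n)$, and that $M$ is $\mathfrak a$-adically complete with $\fP=\Spf M$. Lift the above functions to elements $\tilde z_1,\dots,\tilde z_m\in M$. They generate the unit ideal of $M$.

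\textit{Step 3: the Huber pair and its localizations.} Put $A=\cO(P)$ and $A^+=\cO^+(P)$. The ring $A$ is closed in $\prod_aA_a$, and we have
\[M=A\cap\prod_aM_a,\qquad\mathfrak a^n=A\cap\prod_a\varpi_a^nM_a.\]
Hence $A$ is a complete Huber ring with pair of definition $(M,\mathfrak a)$. The subring $A^+$ is open and integrally closed. Its elements are power-bounded in every $A_a$, and therefore in $A$. Thus $(A,A^+)$ is a Huber pair.

For integers $j<n$, the sheaf $\cI^j/\cI^n$ is quasi-coherent on the affine scheme $\fP_{n-j}$. The transition maps in $\Gamma(\fP,\cI^j)=\varprojlim_n\Gamma(\fP,\cI^j/\cI^n)$ are therefore surjective, and for $j<0\leq n$ we get
\[\bigl(\Gamma(\fP,\cI^j)/\mathfrak a^n\bigr)[1/\tilde z_a]\cong\varpi_a^jM_a/\varpi_a^nM_a.\]
Since $A=\bigcup_{j<0}\Gamma(\fP,\cI^j)$, it follows that $(A/\mathfrak a^n)[1/\tilde z_a]\cong A_a/\varpi_a^nM_a$. Passing to the limit over $n$ gives a topological isomorphism $A\langle1/\tilde z_a\rangle\cong A_a$.

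Suppose that $f\in A$ satisfies $|f|\leq1$ on $P_a=\{|\tilde z_a|=1\}$. Lemma~\ref{localization}, applied on every $P_b$, shows that $\tilde z_a^kf\in A^+$ for $k\gg0$. As $A[1/\tilde z_a]$ is dense in $A_a$ and $A_a^+$ is open, the ring $A_a^+$ is the closure of $A^+[1/\tilde z_a]$.

Consequently, the natural map $P\to\Spa(A,A^+)$ identifies $P_a$ with the rational subset $\{|\tilde z_a|=1\}$, and $P_a$ is the full preimage of this subset. These subsets cover $\Spa(A,A^+)$, so the map is a homeomorphism.

\textit{Step 4: sheafiness.} Let $W\subset\Spa(A,A^+)$ be rational, and let $C$ be the corresponding rational localization of $A$. It has a pair of definition $(C_0,\mathfrak c)$ such that $C_0$ contains the image of $M$. Zariski descent on $\Spec C_0$ gives exact sequences
\[0\to C/\mathfrak c^n\to\prod_a(C/\mathfrak c^n)[1/\tilde z_a]\to\prod_{a,b}(C/\mathfrak c^n)[1/\tilde z_a\tilde z_b].\]
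In the limit over $n$, they identify $C$, with its topology, with the equalizer of
\[\prod_a\cO_P(W\cap P_a)\rightrightarrows\prod_{a,b}\cO_P(W\cap P_a\cap P_b).\]
Thus $C=\cO_P(W)$. The structure presheaf of $\Spa(A,A^+)$ agrees with $\cO_P$ on all rational subsets, so it is a sheaf and $P\cong\Spa(A,A^+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On the region $|y_a|\leq\lambda_a^{-1}$, changing a local lift of $s_a$ changes $s_ay_a$ by a function of absolute value at most $\varepsilon$. Hence $P$ is well-defined.

Fix $a$. On $X_a$, write $\lambda_b=|c_b|$ for units $c_b$, and lift $s_b$ to $c_bu_b$ with $u_b\in\cO^+(X_a)$. As $X_a$ is the locus of $s_a$, we have $|u_a|=1$. The functions
\[\eta_b=c_by_b\quad(b\neq a),\qquad\eta_a=\varpi_a^{-1}\Bigl(\sum_bu_bc_by_b-1\Bigr)\]
therefore arise from $y_1,\dots,y_m$ by an invertible affine-linear substitution over $\cO(X_a)$. The inequalities $|\eta_b|\leq1$ for all $b$ imply $|c_ay_a|\leq1$, so they define $P$ over $X_a$. Thus $P$ is a polydisc bundle, trivial over $X_a$.

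The products $z_a=s_ay_a$ are approximate sections of weight $1$ modulo $\varepsilon$ on $P$, and their sum is $1$. At a point where $|z_a|=1$, we must have $|s_a|=\lambda_a$. The locus of $z_a$ therefore lies over $X_a$, where it is the rational subset $\{|c_ay_a|=1\}$ of $\B^m_{X_a}$. This is a chart on which every $z_b$ lifts. These loci cover $P$, so $P$ is affinoid by Proposition~\ref{criterion}.

For a fiber power of $P$, pull back the $z_a$ from the first factor. Their loci are polydiscs over the previous ones, and Proposition~\ref{criterion} applies again.
\end{proof}

\begin{corollary}\label{invariance}
Let $F$ be a presheaf on qcqs strongly sheafy analytic adic spaces over $X$, with values in an $\infty$-category with finite limits. Assume that $F$ satisfies descent for finite open covers and that $F(V)\to F(\B^1_V)$ is an equivalence for every chart $V$. Then $F(X)\to F(P)$ is an equivalence.
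\end{corollary}

\begin{proof}
The map is the limit over non-empty $I$ of the maps $F(X_I)\to F(P\times_XX_I)$. Each $X_I$ is a chart, and $P\times_XX_I\cong\B^m_{X_I}$.
\end{proof}

\section{Vector bundles, coherent cohomology, and continuous \texorpdfstring{$K$}{K}-theory}\label{applications}

We keep the notation of Theorem~\ref{main} and write $\pi:P=\Spa(A,A^+)\to X$ for the projection. We denote by $A^{(k)}$ the ring of functions on the $(k+1)$-fold fiber power of $P$ over $X$, so that $A^{(0)}=A$. The first two subsections prove Theorem~\ref{intro swan}, the third proves Theorem~\ref{intro k}, and the last one treats algebraization.

\subsection{Perfect complexes and vector bundles}

Let $\mathcal C(R)$ stand for the $\infty$-category of pseudocoherent complexes, of perfect complexes, or of finite projective modules over a ring $R$. By the main theorem of \cite{And21}, the assignment $V\mapsto\mathcal C(\cO(V))$ is a sheaf on the affinoid open subsets of an analytic adic space. For finite projective modules this is due to Kedlaya and Liu \cite{KL,Ked}. We write $\mathcal C(X)$ for the global sections of this sheaf.

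\begin{proposition}\label{descent}
Pullback induces an equivalence $\mathcal C(X)\cong\lim_{[k]\in\Delta}\mathcal C(A^{(k)})$.
\end{proposition}

\begin{proof}
The fiber powers of $P$ are affinoid, so the right hand side is the limit of $\mathcal C$ over the \v Cech nerve of $\pi$. In this form, both sides satisfy descent on $X$, and we may replace $X$ by $X_I$. There $\pi$ has a section, so its \v Cech nerve is split and the assertion is formal.
\end{proof}

Since the fibers of $\pi$ are polydiscs, in characteristic zero a descent datum is determined by its first derivatives. Assume that $\cO(X)$ is a $\mathbb{Q}$-algebra. Let $y$ and $y'$ be the two systems of coordinates on $P\times_XP$, put $\xi=y'-y$, and regard $A^{(k)}$ as an $A$-algebra through the first projection.

\begin{definition}
A \textit{convergent connection} on a finite projective $A$-module $N$ is a family of commuting additive operators $\nabla_1,\dots,\nabla_m$ on $N$ with $\nabla_i(fv)=\partial_i(f)v+f\nabla_i(v)$, such that for every $v\in N$ the series
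\[\theta(v)=\sum_{n\geq0}\Bigl(\sum_{|\alpha|=n}\frac{\nabla^\alpha(v)}{\alpha!}\otimes\xi^\alpha\Bigr)\]
converges in $N\otimes_AA^{(1)}$.
\end{definition}

\begin{theorem}\label{swan}
The functor $\mathcal E\mapsto(\Gamma(P,\pi^*\mathcal E),\partial_1,\dots,\partial_m)$ is an equivalence from vector bundles on $X$ to finite projective $A$-modules with a convergent connection.
\end{theorem}

\begin{proof}
Over $\pi^{-1}(X_a)$, the space $P\times_XP$ is the unit polydisc in coordinates that are linear in $\xi$. Functions on it are convergent sums of their homogeneous components, and these components do not depend on the choice of linear coordinates. Hence every element of $A^{(1)}$ is uniquely a convergent sum $\sum_nf_n$ with $f_n\in A[\xi]$ homogeneous of degree $n$. In particular, $A^{(1)}$ embeds into $A[[\xi]]$. In the same way, $A^{(2)}$ embeds into $A[[\xi,\xi']]$, where $\xi'=y''-y'$. These statements persist after tensoring with a finite projective module. The second projection sends $f\in A$ to $\sum_\alpha\partial^\alpha(f)\xi^\alpha/\alpha!$.

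By Proposition~\ref{descent}, a vector bundle on $X$ amounts to a finite projective $A$-module $N$ together with a map $\theta:N\to N\otimes_AA^{(1)}$ which is semilinear for the second projection, restricts to the identity on the diagonal, and satisfies the cocycle condition. Write $\theta(v)=\sum_\alpha\theta_\alpha(v)\otimes\xi^\alpha$. By the above embeddings, the three conditions can be checked on coefficients, where they read
\[\theta_\alpha(fv)=\sum_{\beta+\gamma=\alpha}\frac{\partial^\beta(f)}{\beta!}\theta_\gamma(v),\qquad\theta_0=\mathrm{id},\qquad\theta_\beta\theta_\gamma=\binom{\beta+\gamma}{\beta}\theta_{\beta+\gamma}.\]
Let $\nabla_i$ be the coefficient of $\xi_i$. These identities hold if and only if the $\nabla_i$ commute, satisfy the Leibniz rule, and $\theta_\alpha=\nabla^\alpha/\alpha!$. The resulting formal series lies in $N\otimes_AA^{(1)}$ exactly when it converges. Finally, an $A$-linear map commutes with $\theta$ if and only if it commutes with all $\nabla_i$.
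\end{proof}

\subsection{The Dolbeault complex of a proper rigid space}

Let $X$ be a proper rigid space over a field of characteristic zero. In this subsection we work with the associated Berkovich spaces. For a coherent sheaf $\cF$ on $X$, let $\tilde\cF$ be its pullback to $\A^m_X$, and put
\[\cF^\dagger=\varinjlim_{W\supset P}\Gamma(W,\tilde\cF),\]
where $W$ runs over the neighborhoods of the compact set $P$. The derivations $\partial_i$ are $\cO_X$-linear, so they act on $\cF^\dagger$.

\begin{theorem}\label{dolbeault}
There is a natural quasi-isomorphism between $R\Gamma(X,\cF)$ and the Koszul complex of $\partial_1,\dots,\partial_m$,
\[\cF^\dagger\to\bigoplus_i\cF^\dagger\,dy_i\to\bigoplus_{i<j}\cF^\dagger\,dy_i\wedge dy_j\to\cdots.\]
\end{theorem}

\begin{proof}
We use the following theorem of Temkin \cite[Theorem 5.1]{Tem00}, which is due to L\"utkebohmert \cite{Lut} over discretely valued fields: an affinoid domain in a separated analytic space without boundary is a Weierstrass domain in an affinoid neighborhood. Since $X$ is proper, this applies to $P\subset\A^m_X$. Relaxing the inequalities that define this Weierstrass domain, we see that $P$ has a basis of affinoid neighborhoods.

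For $\rho>1$ in the divisible closure of the value group, define $P(\rho)$ over $X_a$ by the inequalities $|\eta_b|\leq\rho$, in the coordinates from the proof of Theorem~\ref{main}. The transition maps are affine-linear with coefficients in $\cO^+$, so these definitions agree on overlaps. The sets $P(\rho)$ are compact and their intersection is $P$. Each of them is a neighborhood of $P$, because it contains the complement of the finitely many closed sets $\{x\in\A^m_{X_a}:\max_b|\eta_b(x)|\geq\rho\}$. They therefore form a second basis of neighborhoods.

Comparing the two bases and using acyclicity on affinoids, we find that $\varinjlim_\rho R\Gamma(P(\rho),\tilde\cF)$ is $\cF^\dagger$, placed in degree zero. In other words, $\cF^\dagger$ is resolved, compatibly with the $\partial_i$, by the finite \v Cech complex with terms
\[\varinjlim_\rho\Gamma(P(\rho)\times_XX_I,\tilde\cF).\]
Such a term consists of the overconvergent power series in $\eta_1,\dots,\eta_m$ with coefficients in $\cF(X_I)$. Its Koszul complex is the relative de Rham complex over $X_I$, which we may compute in the coordinates $\eta$. As $|1/n|$ grows at most polynomially in $n$, termwise integration preserves overconvergence. This de Rham complex is thus a resolution of $\cF(X_I)$. We conclude that the Koszul complex of $\cF^\dagger$ is quasi-isomorphic to the \v Cech complex of $\cF$ for the cover $\{X_a\}$. The latter computes $R\Gamma(X,\cF)$, since all $X_I$ are affinoid.
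\end{proof}

\subsection{Continuous \texorpdfstring{$K$}{K}-theory}

Let $R$ be a Tate ring with a ring of definition $R_0$ and a pseudo-uniformizer $\varpi\in R_0$. Following Morrow \cite{Mor} and Kerz--Saito--Tamme \cite{KST}, one defines $\Kc(R)$ as the pushout of
\[K(R)\longleftarrow K(R_0)\longrightarrow\varprojlim_nK(R_0/\varpi^n).\]
By Efimov's continuity theorem \cite{Efi}, this is the $K$-theory of nuclear $R$-modules. By \cite{And23}, it extends to a presheaf of spectra $\Kc$ on qcqs analytic adic spaces which satisfies descent for open covers.

\begin{theorem}\label{ktheory}
Let $\ell$ be an integer invertible in $\cO^+(X)$.
\begin{enumerate}[(i)]
\item The map $\pi^*:\Kc(X)/\ell\to\Kc(P)/\ell$ is an equivalence.
\item If $\cO(X)$ contains a pseudo-uniformizer, then $K_i(A;\mathbb{Z}/\ell)\to\Kc_i(P;\mathbb{Z}/\ell)$ is an isomorphism for $i\geq2$.
\end{enumerate}
\end{theorem}

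\begin{proof}
On $\mathbb{Z}[1/\ell]$-algebras, $K(-)/\ell$ agrees with homotopy $K$-theory modulo $\ell$. It is therefore invariant under polynomial and nilpotent extensions \cite{Wei}. Let $R$ be a Tate ring in which $1/\ell$ is power-bounded, and choose $R_0$ containing $1/\ell$. We obtain a cofiber sequence
\[K(R_0\text{ on }\varpi)/\ell\to K(R_0/\varpi)/\ell\to\Kc(R)/\ell,\]
where $K(R_0\text{ on }\varpi)$ is the fiber of $K(R_0)\to K(R)$.

Now replace $(R,R_0)$ by $(R\langle T\rangle,R_0\langle T\rangle)$. The middle term becomes $K((R_0/\varpi)[T])/\ell$, so it does not change. The element $\varpi$ is a non-zero-divisor in both $R_0[T]$ and $R_0\langle T\rangle$, and the two rings agree modulo its powers. Excision \cite[Theorems 2.6.3 and 7.1]{TT} identifies the new left term with the fiber of $K(R_0[T])/\ell\to K(R[T])/\ell$, so it does not change either. Hence $\Kc(R)/\ell\cong\Kc(R\langle T\rangle)/\ell$, and (i) follows from Corollary~\ref{invariance}.

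In the situation of (ii), the ring $A$ is Tate. Choose a ring of definition $A_0$ containing $1/\ell$ and a pseudo-uniformizer $\varpi$. The fiber of $K(A)/\ell\to\Kc(A)/\ell$ is the fiber of $K(A_0)/\ell\to K(A_0/\varpi)/\ell$. The pair $(A_0,\varpi A_0)$ is henselian. By Gabber's rigidity theorem \cite{Gab}, the map of connective $K$-theory spectra is an equivalence modulo $\ell$. The fiber in question is therefore the reduction modulo $\ell$ of a spectrum concentrated in negative degrees, so its homotopy groups vanish in positive degrees. This proves (ii).
\end{proof}

\subsection{Algebraization and alterations}

\begin{theorem}\label{algebraic}
Let $X$ be a smooth qcqs rigid space over a field $k$.
\begin{enumerate}[(i)]
\item There is a smooth closed subscheme $Z$ of an affine space $\Spec k[T_1,\dots,T_n]$ such that $Z^{\mathrm{an}}\cap\B^n$ is isomorphic to a polydisc bundle $P$ over $X$.
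\item Suppose that $k$ is discretely valued. Then there is a proper, surjective, generically finite map $Y\to P$, where $Y$ is a finite disjoint union of generic fibers of completions of strictly semistable quasi-projective schemes over finite extensions of $\cO_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The affinoid $P$ of Theorem~\ref{main} is smooth over $k$. By Elkik's theorem \cite[Th\'eor\`eme 7 and Remarque 2]{Elk}, every smooth affinoid algebra is of the form $\widehat S\otimes_{\cO_k}k$, where $S$ is a flat $\cO_k$-algebra of finite type with smooth generic fiber. Let $Z$ be this generic fiber, embedded by a system of generators of $S$. This proves (i).

For (ii), apply de Jong's theorem \cite[Theorem 6.5]{dJ} to the irreducible components of $\Spec S$. Each of them has an alteration which is an open subscheme of a projective strictly semistable scheme over a finite extension of $\cO_k$. Alterations are proper, so the generic fibers of their completions are the preimages of $P\subset Z^{\mathrm{an}}$. Their disjoint union is the required space $Y$.
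\end{proof}

\end{document}
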